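\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

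\title{Orthogonal Matching Pursuit with Noisy and Missing Data:\\
A Short Proof of Support Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Orthogonal Matching Pursuit (OMP) can find the support of a sparse regressor even when
it is run, unmodified, on noisy or partly erased covariates. This is the main theorem
of Chen and Caramanis (2012), whose argument rests on uniform spectral estimates for
projected random matrices. We give a one-page proof that needs no eigenvalue bounds,
covering nets or matrix inverses. Its only probabilistic input is an elementary lemma
about a single sub-Gaussian vector, which we also prove. The same argument handles
additive noise and missing data, and lowers the stated sample size in both cases. We also
settle a discrepancy in the original paper. Its statement for additive noise omits a
factor that appears in its proof; we show that this factor is necessary for one term of
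the signal threshold and unnecessary for the other.
\end{abstract}

\section{Introduction}

In sparse linear regression one observes $\by=X\beta^*+\be\in\R^n$, where
$\beta^*\in\R^p$ has $k$ non-zero entries, and asks where those entries are. Often the
covariates $X$ are themselves seen only through a corrupted copy $Z$. Chen and Caramanis
\cite{cc12} showed that for independent sub-Gaussian designs the support can be found by
ignoring the corruption and running OMP on $(Z,\by)$. For additive noise of relative size
$\sigma_w$ and response noise of size $\sigma_e$, their theorem
\cite[Section~4.1]{cc12} asserts success with high probability when
\begin{equation}\label{eq:cc}
n\gtrsim(1+\sigma_w^2)^2\,k\log p
\qquad\text{and}\qquad
\min_{j:\,\beta^*_j\ne0}|\beta_j^*|>16\,\big(\sigma_w\norm{\beta^*}+\sigma_e\big)\sqrt{\frac{\log p}{n}} .
\end{equation}

This paper gives a simpler proof. Suppose that OMP has so far chosen only correct
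indices, and that a set $R$ of $m$ correct indices remains. The original argument bounds
the norm of the vector of correlations between the residual $\br$ and the columns in $R$,
which leads to spectral estimates for matrices built from $X$, the noise and the current
projection. We look only at the number $\ip{Z_R\beta_R^*}{\br}$. It is the squared
distance from a random vector to an independent subspace, plus two inner products of
independent vectors. There are at most $p^m$ sets $R$ of size $m$, so controlling these
inner products for all of them costs a factor $\sqrt{m\log p}$. The signal pays for the
$\sqrt m$, because $\norm{\beta_R^*}$ is at least $\sqrt m$ times its smallest entry.

\subsection*{Related Work}

Rosenbaum and Tsybakov \cite{rt10} and Loh and Wainwright \cite{lw12} treat corrupted
covariates by modifying the Dantzig selector and the Lasso. The greedy approach is due to
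Chen and Caramanis \cite{cc12}, and theirs is the only proof of the theorem that we know.
A conference version with minimax lower bounds appeared as \cite{cc13}; our comparisons
refer to the text of \cite{cc12}. Their proof combines a Bernstein inequality for
bilinear forms, a norm bound derived from it, a covering argument for operator norms, and
a lemma on the spectra of projected Gram matrices. For clean covariates, the closest
analyses are those of Tropp and Gilbert \cite{tg07}, Fletcher and Rangan \cite{fr12} and
Joseph \cite{joseph13}. Joseph obtains the non-asymptotic clean-covariate guarantee from
bounds on the extreme eigenvalues of the Gram matrix of the support. Deterministic
analyses such as \cite{cw11,wen17} assume incoherence or restricted isometry conditions
that, for random designs, call for on the order of $k^2\log p$ samples.

The ingredients of our proof are known. The comparison with an oracle run of OMP is from
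\cite{tg07}. It is also used in \cite{cc12}, as are a union bound over subsets of the
support and the independence of the unselected columns from the projected noise. Measuring
correlations relative to the norm of the residual follows \cite{fr12,joseph13}. Pairing
the correlations with the remaining coefficients is a standard step in deterministic
analyses, e.g., \cite{wen17}. Grouping subsets by the number of missed indices is how
Wainwright \cite{wainwright09} analyzes exhaustive search. The shrinkage factor
$1/(1+\sigma_w^2)$ used below is the classical reliability ratio \cite{fuller87}. Our
concentration lemma includes a crude form of the distance-to-a-subspace estimate of Tao
and Vu \cite{tv06}, and we prove it by the Gaussian linearization used in \cite{hkz12}.
What we add is a way of combining these that removes all matrix estimates.

\subsection*{Contributions}

\begin{enumerate}
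\item Additive noise: We give a short, self-contained proof of support recovery
(Theorem~\ref{thm:add}). The sample size has the factor $1+\sigma_w^2$ in place of
$(1+\sigma_w^2)^2$.

\item The signal threshold: The proof in \cite[Section~5.6]{cc12} arrives at the
threshold in \eqref{eq:cc} multiplied by $\sqrt{1+\sigma_w^2}$. Theorem~\ref{thm:add}
implies that version for all parameter values. It also implies \eqref{eq:cc} as printed,
constant $16$ included, whenever $\sigma_w\le\sqrt3$ or $\sigma_e\le\sqrt3\norm{\beta^*}$.
Some restriction is unavoidable: Proposition~\ref{prop:lower} shows that the printed
statement is false when $\sigma_w$ and $\sigma_e/\norm{\beta^*}$ are both allowed to be large.

\item Missing data: The same proof gives the companion theorem
\cite[Section~4.2]{cc12} as printed, with $(1-\rho)^{-2}$ in place of $(1-\rho)^{-4}$ in
the sample size, where $\rho$ is the erasure probability (Theorem~\ref{thm:mis}).
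\end{enumerate}

\subsection*{Paper Outline}

Section~\ref{sec:setup} fixes the model. Section~\ref{sec:high} recalls the algorithm and
states the guarantees, and Section~\ref{sec:proofs} proves them. The concentration lemma
is proved in the Appendix.

\section{Problem Setup}\label{sec:setup}

The regressor $\beta^*\in\R^p$ is fixed, with support $S$ of size $k\ge1$, and $p\ge2$.
We observe $\by=X\beta^*+\be$ and a matrix $Z\in\R^{n\times p}$ obtained in one of two ways.
\begin{enumerate}
\item Additive noise: $Z=X+W$.
\item Missing data: each entry of $X$ is replaced by $0$ with probability $\rho<1$,
independently of everything else.
\end{enumerate}
We write $Z_j$ for the $j$th column of $Z$, and $Z_I$, $\beta_I^*$ for restrictions to an
index set $I$. The norm $\norm{\cdot}$ is Euclidean and logarithms are natural.

\begin{defn}
Scale: A random vector $\bv\in\R^n$ has \emph{scale} $\sigma\ge0$ if
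\[
\E\exp\ip{\ba}{\bv}\le\exp\big(\sigma^2\norm{\ba}^2/(2n)\big)\qquad\text{for all }\ba\in\R^n .
\]
\end{defn}

A scale is only an upper bound. If independent vectors $\bv_j$ have scales $\sigma_j$,
then $\sum_jc_j\bv_j$ has scale $(\sum_jc_j^2\sigma_j^2)^{1/2}$, because the expectation
factorizes.

\begin{defn}
Independent Sub-Gaussian Design Model \cite{cc12}: All entries of $X$, $W$ and $\be$ are
independent and have mean zero. Each entry $\xi$ satisfies
$\E e^{\lambda\xi}\le e^{\sigma^2\lambda^2/(2n)}$ for all real $\lambda$, where $\sigma$
is $1$, $\sigma_w$ and $\sigma_e$ respectively. The entries of $X$ have variance
$1/n$.\footnote{This normalization is implicit in \cite{cc12}. Without a lower bound on
the variance, $X=0$ would be allowed. Remark~\ref{rem:kappa} covers smaller variances.}
\end{defn}

We assume this model throughout. In particular $X_j$, $W_j$ and $\be$ have scales $1$,
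$\sigma_w$ and $\sigma_e$. We set $C=16000$ and make no attempt to optimize this constant.

\section{The High-Dimensional Problem and Orthogonal Matching Pursuit}\label{sec:high}

For an index set $I$, let $Q_I$ be the orthogonal projection onto the orthogonal
complement of the span of the columns of $Z_I$, and let $\br_I=Q_I\by$ be the residual.
The algorithm mod-OMP of \cite{cc12} selects its support as follows.

\begin{algorithm}[H]
\caption{Support selection in mod-OMP}
Input: $Z$, $\by$, $k$. Start from $I=\emptyset$.

Repeat $k$ times: add to $I$ the index $j\notin I$ that maximizes $|\ip{Z_j}{\br_I}|$
(the smallest one, in case of a tie).

Output: $I$.
\end{algorithm}

Chen and Caramanis go on to estimate the coefficients on $I$ by a corrected least-squares
step. That is a separate low-dimensional problem, which we do not revisit.

\subsection{Guarantees for Additive Noise}

\begin{thm}\label{thm:add}
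In the additive noise model, let
$\nu=\sqrt{\sigma_w^2\norm{\beta^*}^2+(1+\sigma_w^2)\sigma_e^2}$. If
\[
n\ge C(1+\sigma_w^2)\,k\log p
\qquad\text{and}\qquad
\min_{j\in S}|\beta^*_j|\ge8\nu\sqrt{\frac{\log p}{n}},
\]
then mod-OMP outputs $S$ with probability at least $1-6/p$.
\end{thm}

\begin{rem}
(1) We always have $\nu\le\sqrt{1+\sigma_w^2}\,(\sigma_w\norm{\beta^*}+\sigma_e)$, so the
theorem covers the threshold reached in the proof in \cite{cc12}.
(2) If $\sigma_w\le\sqrt3$ or $\sigma_e\le\sqrt3\norm{\beta^*}$, then
$\sigma_w^2\sigma_e^2\le3(\sigma_w^2\norm{\beta^*}^2+\sigma_e^2)$. Hence
$8\nu\le16(\sigma_w\norm{\beta^*}+\sigma_e)$, and the theorem covers \eqref{eq:cc} as printed.
(3) If the algorithm is given an upper bound on $k$, its first $k$ choices are unchanged,
so its output contains $S$.
\end{rem}

The factor $1+\sigma_w^2$ multiplying $\sigma_e^2$ in $\nu^2$ is needed by every algorithm.

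\begin{prop}\label{prop:lower}
In the additive noise model, let all entries of $X$, $W$, $\be$ be Gaussian, with
variances $1/n$, $\sigma_w^2/n$, $\sigma_e^2/n$, and let $n\ge\log p$. Suppose $\beta^*$
has a single non-zero entry $b$, at a uniformly random position, where
\[
0<b\le c\,\sigma_e\sqrt{1+\sigma_w^2}\,\sqrt{\frac{\log p}{n}}
\qquad\text{and}\qquad 0<c\le\tfrac12 .
\]
Then no estimator finds that position with probability more than $c^2+\log2/\log p$.
\end{prop}

\begin{rem}
Take $b=1$, $\sigma_w=\sigma$, $\sigma_e=\sigma^2$, $n=\sigma^5$ and $p=\sigma^6$, and let
$\sigma\to\infty$ through the integers. Both conditions in \eqref{eq:cc} eventually hold,
whatever constants are put in them. But the proposition applies with $c=\sigma^{-1/2}$,
so the probability of success tends to $0$. Thus \eqref{eq:cc} is not sufficient in general.
\end{rem}

\subsection{Guarantees for Missing Data}

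\begin{thm}\label{thm:mis}
In the missing data model, let $\nu=\sqrt{\norm{\beta^*}^2+\sigma_e^2}$. If
\[
n\ge\frac{C\,k\log p}{(1-\rho)^2}
\qquad\text{and}\qquad
\min_{j\in S}|\beta^*_j|\ge\frac{8\nu}{1-\rho}\sqrt{\frac{\log p}{n}},
\]
then mod-OMP outputs $S$ with probability at least $1-6/p$.
\end{thm}

\begin{rem}
The hypotheses in \cite{cc12} are $n\gtrsim(1-\rho)^{-4}k\log p$ and the threshold
$\frac{16}{1-\rho}(\norm{\beta^*}+\sigma_e)\sqrt{\log p/n}$. They imply the ones above.
\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{Supporting Concentration Results}

We use one lemma, proved in the Appendix by Chernoff's method.

\begin{lem}\label{lem:conc}
Let $\bv\in\R^n$ have scale $\sigma$.
\begin{enumerate}
\item[(a)] If $\ba$ is a random vector independent of $\bv$ and $t>0$, then
$\Prob\big(|\ip{\bv}{\ba}|>\sigma t\norm{\ba}\big)\le2e^{-nt^2/2}$.
\item[(b)] $\Prob\big(\norm{\bv}>1.1\,\sigma\big)\le e^{-n/200}$.
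\item[(c)] Suppose the entries of $\bv$ are independent, with variance at least
$\kappa\sigma^2/n$ for some $0<\kappa\le1$. If $Q$ is an orthogonal projection,
independent of $\bv$, whose kernel has dimension at most $k$, then
$\Prob\big(\norm{Q\bv}<0.9\sqrt\kappa\,\sigma\big)\le2^{k+1}e^{-\kappa^2n/3200}$.
\end{enumerate}
\end{lem}

\subsection{Proof of Theorem \ref{thm:add}}

Put $s=\sqrt{1+\sigma_w^2}$, which is a scale for each column of $Z$, and
$\epsilon=\sqrt{6\log p/n}$. Since $6/C\le50^{-2}$ and $3\sqrt6\le8$, the hypotheses give
\begin{equation}\label{eq:hyp}
s\epsilon\sqrt k\le\tfrac1{50},\qquad\min_{j\in S}|\beta_j^*|\ge3\epsilon\nu .
\end{equation}
We show that the level $s\epsilon\norm{\br_I}$ separates the best correct column from all
incorrect ones.

\paragraph{Step 1: some correct column is above the level.}
We claim that, with probability at least $1-5/p$,
\begin{equation}\label{eq:good}
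\max_{j\in S\setminus I}|\ip{Z_j}{\br_I}|>s\epsilon\norm{\br_I}
\qquad\text{for every }I\subsetneq S .
\end{equation}
Fix $I\subsetneq S$. Write $R=S\setminus I$, $m=|R|$, $b=\norm{\beta_R^*}$ and $Q=Q_I$, and let
\[
\bx=X_R\beta_R^*,\qquad\bw=W_R\beta_R^*,\qquad
\bu=\be+s^{-2}(\sigma_w^2X_I-W_I)\beta_I^* .
\]
Then $\by=\bx+\bu+s^{-2}Z_I\beta_I^*$, so
\begin{equation}\label{eq:split}
\br_I=Q\bx+Q\bu,\qquad Z_R\beta_R^*=\bx+\bw .
\end{equation}
The three objects $\bx$, $\bw$ and $(Q,\bu)$ are independent, being functions of $X_R$,
$W_R$ and $(X_I,W_I,\be)$ respectively. The vector $\bx$ has scale $b$ and independent
entries of variance $b^2/n$. Both $\bw$ and $\bx+\bw$ have scale $sb$. The vector $\bu$
has scale $\nu/s$, since
$\sigma_e^2+s^{-4}(\sigma_w^4+\sigma_w^2)\norm{\beta_I^*}^2\le\nu^2/s^2$.

Apply Lemma~\ref{lem:conc}(c) with $\kappa=1$, then (b), then (a) twice with
$t=\epsilon\sqrt m$. Except with probability $2^{k+2}e^{-n/3200}+4p^{-3m}$, we get
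\begin{gather}
\norm{Q\bx}\ge0.9\,b,\qquad\norm{Q\bu}\le\norm{\bu}\le1.1\,\nu/s,\label{eq:norms}\\
|\ip{\bw}{Q\bx}|\le\sqrt m\,b\,s\epsilon\norm{Q\bx},\qquad
|\ip{\bx+\bw}{Q\bu}|\le\sqrt m\,b\,s\epsilon\norm{Q\bu}.\label{eq:cross}
\end{gather}
There are at most $2^k$ sets $R$, and at most $p^m$ of size $m$. As $n\ge Ck\log p$,
these bounds hold for all $I$ at once except with probability
\[
4^{k+1}p^{-5k}+4\sum_{m\ge1}p^{-2m}\le\frac1p+\frac4p .
\]

On that event, let $T=s\epsilon(\norm{Q\bx}+\norm{Q\bu})$, so that
$T\ge s\epsilon\norm{\br_I}$. By $\norm{\beta_R^*}_1\le\sqrt m\,b$, \eqref{eq:split} and
\eqref{eq:cross},
\begin{align*}
\sqrt m\,b\,\max_{j\in R}|\ip{Z_j}{\br_I}|\ \ge\ \ip{Z_R\beta_R^*}{\br_I}
&=\norm{Q\bx}^2+\ip{\bw}{Q\bx}+\ip{\bx+\bw}{Q\bu}\\
&\ge\norm{Q\bx}^2-\sqrt m\,b\,T .
\end{align*}
By \eqref{eq:norms} and \eqref{eq:hyp}, which gives $b\ge3\epsilon\nu\sqrt m$,
\begin{equation}\label{eq:ratio}
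\frac{\sqrt m\,b\,T}{\norm{Q\bx}^2}
\le\frac{s\epsilon\sqrt m}{0.9}+\frac{1.1\,\epsilon\nu\sqrt m}{0.81\,b}
\le\frac1{45}+\frac{1.1}{2.43}<\frac12 .
\end{equation}
Hence $\max_{j\in R}|\ip{Z_j}{\br_I}|>T$, which proves \eqref{eq:good}.

\paragraph{Step 2: no incorrect column is above the level.}
Following \cite{tg07}, let $\emptyset=I_0\subset I_1\subset\dots\subset I_k=S$ be the sets
produced by the algorithm when it may choose only from $S$. The residuals $\br_{I_\ell}$
are functions of $(Z_S,\by)$, so they are independent of $Z_j$ for $j\notin S$. By
Lemma~\ref{lem:conc}(a) with $t=\epsilon$, except with probability $2k(p-k)p^{-3}\le1/p$,
\begin{equation}\label{eq:bad}
|\ip{Z_j}{\br_{I_\ell}}|\le s\epsilon\norm{\br_{I_\ell}}
\qquad\text{for all }j\notin S\text{ and }0\le\ell<k .
\end{equation}
Suppose \eqref{eq:good} and \eqref{eq:bad} both hold. If the unrestricted algorithm holds
the set $I_\ell$ with $\ell<k$, then its next choice lies in $S$, so it moves to
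$I_{\ell+1}$. By induction it outputs $I_k=S$. \qed

\subsection{Proof of Proposition \ref{prop:lower}}

We use Fano's inequality in the following form (see \cite[Chapter~2]{ct06}). If $J$ is
uniform on $p$ values and the data have law $P_j$ given $J=j$, then for any law $P_0$,
every estimator of $J$ is correct with probability at most
$(\max_j\mathrm{KL}(P_j\|P_0)+\log2)/\log p$.

Let $P_j$ be the law of $(Z,\by)$ when the non-zero entry is at $j$. The marginal laws of
$Z$ and of $\by$ do not depend on $j$; let $P_0$ be their product. Under $P_j$, the other
columns are independent of $(Z_j,\by)$, whose $n$ rows are independent bivariate normals
with squared correlation
\[
\tau=\frac{b^2}{(1+\sigma_w^2)(b^2+\sigma_e^2)}\le\frac{c^2\log p}{n}\le\frac14 .
\]
Therefore $\mathrm{KL}(P_j\|P_0)=-\frac n2\log(1-\tau)\le n\tau\le c^2\log p$. \qed

\subsection{Proof of Theorem \ref{thm:mis}}

Put $\kappa=1-\rho$ and $s=1$, and keep $\epsilon$, $R$, $m$, $b$, $Q$ as in the proof of
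Theorem~\ref{thm:add}. The hypotheses now give $\epsilon\sqrt k\le\kappa/50$ and
$\min_{j\in S}|\beta_j^*|\ge3\epsilon\nu/\kappa$. Then \eqref{eq:split} holds with
\[
\bx=Z_R\beta_R^*,\qquad\bw=0,\qquad\bu=\be+(X-Z)\beta^* .
\]
Condition on the pattern of erasures. The matrices $Z$ and $X-Z$ then consist of disjoint
sets of entries of $X$, so $\bx$ is independent of $(Q,\bu)$. Moreover $Z_j$, $\bx$ and
$\bu$ have scales $1$, $b$ and $\nu$. So \eqref{eq:cross} and the second bound in
\eqref{eq:norms} hold with the same probabilities as before.

Now remove the conditioning, which preserves these probabilities and scales. The vector
$\bx$ is independent of $Q$ and has independent entries of variance $\kappa b^2/n$.
Lemma~\ref{lem:conc}(c) replaces the first bound in \eqref{eq:norms} by
$\norm{Q\bx}\ge0.9\sqrt\kappa\,b$. The union bound is unchanged, since
$\kappa^2n\ge Ck\log p$. In \eqref{eq:ratio} the two terms are divided by $\sqrt\kappa$
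and $\kappa$, and the new hypotheses give the same numerical bounds. This proves
\eqref{eq:good}, and Step~2 applies word for word. \qed

\begin{rem}\label{rem:kappa}
The same use of Lemma~\ref{lem:conc}(c) extends Theorem~\ref{thm:add} to entries of $X$
with variance at least $\kappa/n$. The required sample size is divided by $\kappa^2$ and
the threshold by $\kappa$.
\end{rem}

\appendix
\section{Proof of Supporting Concentration Results}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
If $\sigma=0$ then $\bv=0$ almost surely and there is nothing to prove, so assume
$\sigma=1$. By conditioning we may take $\ba$ and $Q$ to be fixed.

(a) We may assume $\norm{\ba}=1$. By Markov's inequality,
$\Prob(\pm\ip{\bv}{\ba}>t)\le e^{-nt^2}\,\E e^{\pm nt\ip{\bv}{\ba}}\le e^{-nt^2/2}$.

(b) Let $\Pi$ be an orthogonal projection of rank $d$, let $0<\lambda<1$, and let $\bg$ be
a standard Gaussian vector independent of $\bv$. Integrating the second expression below
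over $\bg$ gives the first, and integrating it over $\bv$ gives the inequality:
\begin{equation}\label{eq:mgf}
\E e^{\lambda n\norm{\Pi\bv}^2/2}=\E e^{\sqrt{\lambda n}\,\ip{\Pi\bg}{\bv}}
\le\E e^{\lambda\norm{\Pi\bg}^2/2}=(1-\lambda)^{-d/2}.
\end{equation}
With $\Pi$ the identity and $\lambda=0.1$, we get
$\Prob(\norm{\bv}^2>1.21)\le0.9^{-n/2}e^{-0.0605n}\le e^{-n/200}$.

(c) Let $\Pi$ project onto the kernel of $Q$, so that
$\norm{Q\bv}^2=\norm{\bv}^2-\norm{\Pi\bv}^2$. By \eqref{eq:mgf} with $\lambda=1/2$,
\[
\Prob\big(\norm{\Pi\bv}^2>0.09\kappa\big)\le2^{k/2}e^{-0.0225\kappa n}.
\]
Each $\xi=\sqrt n\,v_i$ satisfies $\E\xi^2\ge\kappa$ and
$1+\E\xi^4/24\le\E\cosh\xi\le\sqrt e$, whence $\E\xi^4\le16$. Since $e^{-z}\le1-z+z^2/2$
for $z\ge0$, we have $\E e^{-\lambda\xi^2}\le e^{-\lambda\kappa+8\lambda^2}$ for
$\lambda>0$. By independence and Markov's inequality with $\lambda=\kappa/160$,
\[
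\Prob\big(\norm{\bv}^2<0.9\kappa\big)\le e^{n(-0.1\lambda\kappa+8\lambda^2)}=e^{-\kappa^2n/3200}.
\]
Outside these two events $\norm{Q\bv}^2\ge0.81\kappa$, and their probabilities sum to at
most $2^{k+1}e^{-\kappa^2n/3200}$.
\end{proof}

\end{document}
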